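\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Line solitons for weakly dispersive KP-II]{Transverse stability of line solitons for weakly dispersive KP-II equations on the cylinder}
\author{Claude}
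\date{Autonomous unpublished manuscript}

\begin{abstract}
We study line solitons of the KP-II equation with fractional dispersion of order $\alpha$ on $\R\times\T$. We prove orbital and asymptotic stability under small $L^2$ perturbations. The result covers all speeds if $\alpha$ is close to $2$, and slow solitons in the whole mass-subcritical range $4/3<\alpha\le 2$. The proof uses neither the Miura transform nor exponential weights. Finally, we show that fast line solitons are spectrally unstable if $1/2<\alpha<1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real-valued solutions of the dispersion-generalized KP-II equation (fKP-II)
\begin{equation}\label{eq:KP}
\partial_t u-\partial_xD^\alpha u+\partial_x^{-1}\partial_y^2u+u\partial_xu=0,\qquad (x,y)\in\R\times\T,
\end{equation}
where $\T=\R/(2\pi\Z)$. The operators $D^\alpha$ and $\partial_x^{-1}$ act in $x$ and have symbols $|\xi|^\alpha$ and $(i\xi)^{-1}$. The flow formally preserves the $L^2$ norm and the energy
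\[
\int_{\R\times\T}\Big(\frac12|D^{\alpha/2}u|^2-\frac12|\partial_x^{-1}\partial_yu|^2-\frac16u^3\Big)dxdy .
\]
Under the scaling $u\mapsto b^\alpha u(b^{\alpha+1}t,bx,b^{1+\alpha/2}y)$, the space $L^2$ is subcritical exactly when $\alpha>4/3$.

Let $Q$ be the positive ground state of
\begin{equation}\label{eq:Q}
D^\alpha Q+Q=\tfrac12Q^2\quad\text{on }\R,
\end{equation}
and put $Q_c(x)=cQ(c^{1/\alpha}x)$. For each $c>0$ the \emph{line soliton} $Q_c(x-ct)$ solves \eqref{eq:KP}. The energy has infinitely many directions of either sign near $Q_c$, so variational arguments do not decide its stability.

\smallskip

For $\alpha=2$ the equation is integrable. Alexander--Pego--Sachs \cite{APS} studied the linearized problem. Mizumachi--Tzvetkov \cite{MT} proved nonlinear stability in $L^2(\R\times\T)$ by means of the Miura transform, extending the result of Merle--Vega \cite{MV} for KdV. Mizumachi \cite{Miz} treated the plane by combining the Miura transform with exponentially weighted norms. Exponential weights were also used by Mizumachi--Shimabukuro \cite{MS} for the Benney--Luke equation. In one dimension, asymptotic stability for the Benjamin--Ono equation is due to Kenig--Martel \cite{KM}; see also \cite{BKV}.

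For $\alpha<2$ no Miura transform is known. Exponential weights are ruled out as well, because $Q$ decays only like $|x|^{-1-\alpha}$. Borluk--Bruell--Nilsson \cite{BBN} gave numerical evidence for transverse stability and noted the lack of analytical results. Herr--Schippa--Tzvetkov \cite{HST} proved that \eqref{eq:KP} is globally well-posed in $L^2(\R\times\T)$ for $1.985<\alpha<2$, and that small solutions decay in regions $x\ge\gamma t$. (Their unknown is $-u$.) They posed the problem of extending this decay from the zero solution to line solitons.

\smallskip

We work with \emph{admissible solutions}. These are weak solutions which obey the local mass inequality, see Definition \ref{def:adm}. For $4/3<\alpha\le2$ they exist globally for all $L^2$ data, and the solutions of \cite{HST} are admissible (Proposition \ref{prop:exist}). Our main result is the following.

\begin{theorem}\label{thm:main}
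There are constants $\alpha_0<2$ and $c_*>0$ with the following property. Let $4/3<\alpha\le2$ and $c_0>0$, and suppose that
\[
\alpha>\alpha_0\qquad\text{or}\qquad c_0\le c_* .
\]
For every $\gamma>0$ there are $\delta_0,C>0$ such that every admissible solution with
$\delta:=\|u(0)-Q_{c_0}\|_{L^2(\R\times\T)}\le\delta_0$
satisfies
\begin{gather}
\sup_{t\ge0}\|u(t)-Q_{c_0}(\cdot-X(t))\|_{L^2(\R\times\T)}+|c_+-c_0|\le C\delta,\label{eq:orb}\\
\lim_{t\to+\infty}\int_\T\int_{x\ge\gamma t}|u(t,x,y)-Q_{c_+}(x-X(t))|^2dxdy=0,\label{eq:asy}
\end{gather}
for some $c_+>0$ and some Lipschitz function $X$ with $X(t)/t\to c_+$.
\end{theorem}

This solves the problem of \cite{HST} for all speeds when $\alpha$ is close to $2$, and for slow solitons whenever $L^2$ is subcritical. The perturbation need not be regular or localized, and no mean-zero condition is imposed. For $\alpha=2$ the proof is independent of the Miura transform. It is natural that $\delta_0$ depends on $\gamma$, since $\|Q_c\|_{L^2}\to0$ as $c\to0$.

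Theorem \ref{thm:main} follows from a nonlinear criterion and a spectral theorem. Let $L=D^\alpha+1-Q$. The function $e^{\lambda t+iky}\psi''(x)$ solves the linearization at the soliton of speed one, in the moving frame, if
\begin{equation}\label{eq:psi}
L\psi''-\lambda\psi'+k^2\psi=0 .
\end{equation}
Let $\Sigma_\alpha$ be the set of $k>0$ such that, for some $\lambda$ with $\Re\lambda\ge0$, equation \eqref{eq:psi} has a solution $\psi\ne0$ which is bounded with all its derivatives and tends to zero as $x\to+\infty$. Such a solution is an unstable eigenfunction, an embedded eigenfunction or a resonance.

\begin{theorem}\label{thm:crit}
Let $4/3<\alpha\le2$. If $jc_0^{-(\alpha+2)/(2\alpha)}\notin\Sigma_\alpha$ for all integers $j\ge1$, then the conclusion of Theorem \ref{thm:main} holds.
\end{theorem}

\begin{theorem}\label{thm:spec}
\begin{enumerate}
\item[(a)] For $4/3\le\alpha\le2$ the set $\Sigma_\alpha$ is a compact subset of $(0,\infty)$, bounded uniformly in $\alpha$.
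\item[(b)] There is $\alpha_0<2$ such that $\Sigma_\alpha=\emptyset$ for $\alpha_0<\alpha\le2$.
\item[(c)] Let $1/2<\alpha<1$. For all small $k>0$, equation \eqref{eq:psi} has a solution $0\neq\psi\in H^\infty(\R)$ with
\[
\lambda=i\sqrt{\frac{2\alpha}{2\alpha-1}}\,k+\frac{\alpha(1-\alpha)\int_\R Q}{2(2\alpha-1)^2}\,k^2+o(k^2).
\]
\end{enumerate}
\end{theorem}

By (c) and scaling, all sufficiently fast line solitons on $\R\times\T$ are spectrally unstable for $1/2<\alpha<1$. In this range they minimize the one-dimensional energy at fixed mass \cite{LPS}. Thus the KP-II sign does not by itself imply transverse stability. For power nonlinearities, Kataoka--Tsutahara--Negoro \cite{KTN} found a related instability by long-wave asymptotics.

The constant $\alpha_0$ comes from a compactness argument and is not explicit. We do not know whether $\Sigma_\alpha$ is empty for all $\alpha\in(4/3,2)$. Fast solitons with $4/3<\alpha\le\alpha_0$ are therefore covered only conditionally, by Theorem \ref{thm:crit}.

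\smallskip

We comment on the proof. In the frame of the soliton, all free waves travel to the left. A weighted mass estimate shows that the perturbation is small far to the right, with a polynomial rate. A wave packet argument carries this smallness to the soliton, up to the contribution of the potential. That contribution is controlled by inverting a Birman--Schwinger operator. Only weak norms of the nonlinearity enter, so the quasilinear nature of \eqref{eq:KP} causes no loss of derivatives.

Several ingredients have earlier sources. The passage from spectral to nonlinear stability goes back to Pego--Weinstein \cite{PW}. The use of the mass to close it in $L^2$ appears in \cite{MT2,Miz}. Combining a virial estimate with smoothing for the linearized flow is the virial--Kato method of Cuccagna and Maeda, see \cite{CDM}. Weighted mass estimates and the resulting weak solutions are due to Kato \cite{Kato}, and for fractional dispersion to Ginibre--Velo \cite{GV} and Kenig--Martel--Robbiano \cite{KMR}. The virial identity for the dual linear problem, and the weight $-Q'/Q$, are due to Martel and Merle \cite{Mar,MM}; see also \cite{KM}.

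\medskip

\emph{Outline of the paper.} Section \ref{sec:not} collects facts about ground states and weights. In Section \ref{sec:free} we prove smoothing estimates for the free resolvent. Section \ref{sec:spec} contains the proof of Theorem \ref{thm:spec}. Admissible solutions are constructed in Section \ref{sec:exist}. In Section \ref{sec:mod} we derive weighted estimates near the soliton, and in Section \ref{sec:end} we prove Theorems \ref{thm:crit} and \ref{thm:main}.

\medskip

\textbf{Basic notation:}
\begin{itemize}
\item $\la f,g\ra=\int f\bar g$, $\la x\ra=(1+x^2)^{1/2}$, $a_+=\max(a,0)$ and $\hat f(\xi)=\int e^{-ix\xi}f\,dx$.
\item $M=1+D^\alpha$ has symbol $m(\xi)=1+|\xi|^\alpha$. Primes denote $x$-derivatives.
\item $I_a=(a,a+1)$, and $\chi_j=\chi(\cdot-j)$, $j\in\Z$, is a smooth partition of unity with compact supports.
\item $L^2_TE=L^2(0,T;E)$, and $\|\cdot\|$ is the $L^2$ norm.
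\end{itemize}

\section{Notations and function spaces}\label{sec:not}

Throughout this section $1/2<\alpha\le2$.

\subsection{Ground states}
We use the following results of Frank--Lenzmann \cite{FL}, which are classical for $\alpha=2$. There is a unique even positive solution $Q$ of \eqref{eq:Q} which minimizes
$J(f)=\|D^{\alpha/2}f\|^{1/\alpha}\|f\|^{3-1/\alpha}\|f\|_{L^3}^{-3}$.
It belongs to $H^\infty$, decreases in $|x|$, and satisfies $Q+|xQ'|\lesssim\la x\ra^{-1-\alpha}$. The operator $L=M-Q$ has exactly one negative eigenvalue, counted with multiplicity, and $\ker L=\C Q'$.

Put $\Lambda Q=\partial_cQ_c|_{c=1}=Q+xQ'/\alpha$ and $\mu=\int Q$. Differentiating and integrating \eqref{eq:Q} gives $L\Lambda Q=-Q$, $LQ''=(Q')^2$ and
\begin{equation}\label{eq:moments}
\|Q\|^2=2\mu,\qquad\la\Lambda Q,Q\ra=\frac{2\alpha-1}{\alpha}\mu,\qquad\int\Lambda Q=\frac{\alpha-1}{\alpha}\mu .
\end{equation}
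The form of $L$ is negative on $\Lambda Q$, and $Q^\perp$ is the orthogonal complement of $\Lambda Q$ for this form. Hence the form is nonnegative on $Q^\perp$ and vanishes there only on $\C Q'$. Decomposing $w$ along $\C\Lambda Q\oplus Q^\perp$, we get
\begin{equation}\label{eq:Lor}
\la Lw,w\ra\ge-|\la w,Q\ra|^2/\la\Lambda Q,Q\ra .
\end{equation}

\begin{lemma}\label{lem:Q}
The functions $Q$ and $\Lambda Q$ and all their derivatives are $O(\la x\ra^{-1-\alpha})$. The bounds are uniform for $4/3\le\alpha\le2$. As $\alpha\to2$, $Q$ converges to $3\operatorname{sech}^2(x/2)$ in $C^\infty_{\rm loc}$.
\end{lemma}

\begin{proof}
The operator $M^{-1}$ is convolution with a probability density $G$. Rotating the contour in $G(x)=\pi^{-1}\Re\int_0^\infty e^{ix\xi}m(\xi)^{-1}d\xi$ gives $G\lesssim|x|^{-1-\alpha}$, uniformly in $\alpha$. So $M^{-1}$ preserves the bound $O(\la x\ra^{-r})$ for $0\le r\le1+\alpha$. The first claim follows by differentiating
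\[
Q=M^{-1}(Q^2/2),\qquad\Lambda Q=M^{-1}(Q\Lambda Q-Q).
\]

Let $\alpha\ge4/3$, so that $G$ is uniformly bounded. The Pohozaev identities give $J(Q)\sim\|Q\|$, and hence $\|Q\|\lesssim1$ by minimality. The equation then yields $2\le Q(0)\lesssim1$ and uniform bounds in every $H^s$. Monotonicity gives $Q\lesssim\la x\ra^{-1/2}$, and three iterations of the equation improve this to $\la x\ra^{-1-\alpha}$. Every limit as $\alpha\to2$ is a nonzero even decaying solution of $-Q''+Q=Q^2/2$, which is unique.
\end{proof}

\subsection{Function spaces and weights}
Let $H^s_\ul$ be the space with norm $\sup_j\|\chi_jf\|_{H^s}$. We call $w\in L^2_\ul$ \emph{outgoing} if $\|w\|_{L^2(I_a)}\to0$ as $a\to+\infty$. Put
\[
\X=L^2(\R,\la x\ra^{-5/4}dx),\qquad\X^*=L^2(\R,\la x\ra^{5/4}dx).
\]
Then $L^2_\ul\subset\X$, and $H^s_\ul\subset\X$ is compact for $s>0$. Multiplication by $Q$ maps $\X$ to $\X^*$. For $A>0$ define
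\[
\varphi_A(x)=\int_{-\infty}^x\la s/A\ra^{-1-\alpha}ds,\qquad\theta(a)=\la a_+\ra^{\frac14-\alpha}.
\]
Uniformly in $\alpha$ we have
\begin{equation}\label{eq:weight}
|D^\alpha\varphi_A'|\lesssim A^{-\alpha}\varphi_A',\qquad
(\varphi_A+\varphi_A')(x-a)\la x\ra^{-1-\alpha}\lesssim_A\theta(a)\la x\ra^{-5/4}.
\end{equation}
The first bound follows from the singular integral formula for $D^\alpha$. For the second, distinguish $x<a/2$ from $x\ge a/2$.

For $\alpha<2$ write $|\xi|^\alpha=C_\alpha\int(1-\cos h\xi)|h|^{-1-\alpha}dh$, where $C_\alpha\sim2-\alpha$. For nondecreasing $\varphi$ put
\[
\cE_\varphi(w)=\frac{(\alpha+1)C_\alpha}{2}\iint\frac{\varphi(x)-\varphi(\tilde x)}{x-\tilde x}\,\frac{|w(x)-w(\tilde x)|^2}{|x-\tilde x|^{1+\alpha}}\,dxd\tilde x\ge0 .
\]
For $\alpha=2$ put $\cE_\varphi(w)=3\int\varphi'|w'|^2$.

\begin{lemma}\label{lem:comm}
Let $\varphi$ be nondecreasing with $\varphi'\in L^1\cap H^\infty$, and let $w\in H^{(1+\alpha)/2}$. Then
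\[
-2\Re\la D^\alpha w',\varphi w\ra=\cE_\varphi(w)+\int(D^\alpha\varphi')|w|^2 .
\]
\end{lemma}

\begin{proof}
For $\alpha=2$ integrate by parts. For $\alpha<2$ we may assume that $w$ is a Schwartz function. The left side is $\la[\partial_xD^\alpha,\varphi]w,w\ra$. In Fourier variables the commutator has kernel
\[
\frac{\xi|\xi|^\alpha-\eta|\eta|^\alpha}{\xi-\eta}\,\widehat{\varphi'}(\xi-\eta)=(\alpha+1)\widehat{\varphi'}(\xi-\eta)\int_0^1|s\xi+(1-s)\eta|^\alpha ds .
\]
With $w_+=w(x+(1-s)h)$ and $w_-=w(x-sh)$, the left side therefore equals
\[
(\alpha+1)C_\alpha\int\!\!\int_0^1\!\!\int\varphi'(x)\big(|w(x)|^2-\Re(w_+\bar w_-)\big)\,dx\,ds\,\frac{dh}{|h|^{1+\alpha}} .
\]
Insert $-2\Re(w_+\bar w_-)=|w_+-w_-|^2-|w_+|^2-|w_-|^2$. The first term gives $\cE_\varphi(w)$. The remaining terms give $(\alpha+1)\int_0^1s^\alpha ds\cdot\int(D^\alpha\varphi')|w|^2$.
\end{proof}

Let $\varphi=\varphi_A(\cdot-a)$. The difference quotient formula for the $H^{\alpha/2}$ norm gives, uniformly in $a$ and $\alpha$,
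\begin{equation}\label{eq:coerc}
\sum_j\varphi'(j)\|\chi_jw\|_{H^{\alpha/2}}^2\lesssim_A\cE_\varphi(w)+\int\varphi'|w|^2 .
\end{equation}
For real functions $u,z$ on the cylinder with $\partial_xz=\partial_yu$ we write
\[
\cD_\varphi(u)=\int\cE_\varphi(u(\cdot,y))\,dy+\int\varphi'(u^2+z^2)\,dxdy .
\]
The function $z$ will be clear from the context. The next lemma is a version of \cite[Lemma 9.1]{HST}. Here $H^{s,s}$ has the Fourier weight $\la\xi\ra^s\la\eta\ra^s$.

\begin{lemma}\label{lem:L4}
Let $\alpha>4/3$ and $s=\alpha/(\alpha+4)>1/4$. Then
$\sum_j\varphi'(j)\|\chi_ju\|^2_{H^{s,s}}\lesssim_A\cD_\varphi(u)$.
Moreover, for every $\beta>0$,
\begin{equation}\label{eq:L4}
\|\sqrt{\varphi'}\,u\|_{L^4}^2\le\beta\cD_\varphi(u)+C_{\beta,A}\int\varphi'u^2,\qquad
\int\varphi'|u|^3\le\|u\|\,\|\sqrt{\varphi'}\,u\|^2_{L^4}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_y(\chi_ju)=\partial_x(\chi_jz)-\chi_j'z$ and $\la\xi\ra^s\la\eta\ra^s\le\la\xi\ra^{\alpha/2}+\la\eta\ra/\la\xi\ra$. With \eqref{eq:coerc} this proves the first claim. For \eqref{eq:L4}, use $H^{1/4,1/4}\subset L^4$, interpolation with $L^2$, and H\"older's inequality.
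\end{proof}

\section{Smoothing estimates for the free resolvent}\label{sec:free}

For $\Re\lambda\ge0$ and $k\ge0$ we consider the system
\begin{equation}\label{eq:free}
\lambda w-Mw'-k\zeta=f,\qquad\zeta'-kw=h .
\end{equation}
Its symbol has determinant $P(\xi)=i\xi(\lambda-i\Omega(\xi))$, where
\[
\Omega(\xi)=\xi m(\xi)-k^2/\xi,\qquad\Omega'(\xi)\ge1 .
\]
In this section $\varphi=\varphi_A$, with $A$ so large that $|D^\alpha\varphi'|\le\varphi'/2$ for all $\alpha\in(1/2,2]$.

\begin{lemma}\label{lem:free}
For $F=(f,h)\in\X^*\times\X^*$, the system \eqref{eq:free} has exactly one outgoing solution $W=(w,\zeta)$. Uniformly in $\lambda$, $k$ and $\alpha\in(1/2,2]$,
\begin{align}
\|W\|^2_{L^2(I_a)}&\lesssim\|\varphi(\cdot-a)F\|_{\X^*}\|F\|_{\X^*},\label{eq:rad}\\
\|w\|_{H^\alpha_\ul}&\lesssim\|f\|_{\X^*}\qquad\text{if }h=0.\label{eq:smooth}
\end{align}
If $(\alpha,\lambda,k)$ converges in this parameter range and $F$ converges in $\X^*$, then $W$ converges weakly in $\X$ to the solution of the limiting problem.
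\end{lemma}

\begin{proof}
The difference of two outgoing solutions is annihilated by the multiplier $P$. Dividing test functions by $P\in C^1$, we see that its Fourier transform is supported in the finite set of real zeros of $P$. As an element of $L^2_\ul$ it is a trigonometric polynomial. As it is outgoing, it vanishes.

Let $\Re\lambda>0$ and $k>0$. Then $P$ has no real zero, and there is a solution in $H^{1+\alpha}\times H^1$. Put $\phi=\varphi(\cdot-a)$ and pair the first equation with $\phi w$. By Lemma \ref{lem:comm} and $kw=\zeta'-h$,
\begin{multline}\label{eq:kato}
2\Re\lambda\int\phi|w|^2+\cE_\phi(w)+\int(\phi'+D^\alpha\phi')|w|^2+\int\phi'|\zeta|^2\\
=2\Re\la f,\phi w\ra-2\Re\la h,\phi\zeta\ra .
\end{multline}
Hence $\|W\|^2_{L^2(I_a)}\lesssim\|\phi F\|_{\X^*}\|W\|_{L^2_\ul}$. The supremum over $a$ gives $\|W\|_{L^2_\ul}\lesssim\|F\|_{\X^*}$, and \eqref{eq:rad} follows.

Let $h=0$, and let $S$ be the multiplier $\la\xi\ra^{\alpha/2}$. Its powers have exponentially decaying kernels away from the diagonal, so they act on the scale $H^s_\ul$. Apply \eqref{eq:kato} and \eqref{eq:coerc} to $SW$:
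\[
\|Sw\|^2_{H^{\alpha/2}_\ul}\lesssim\sup_a|\la f,S(\phi Sw)\ra|\lesssim\|f\|_{\X^*}\|Sw\|_{H^{\alpha/2}_\ul}.
\]
This is \eqref{eq:smooth}.

These estimates pass to weak limits, and \eqref{eq:rad} shows that the limits are outgoing. This gives existence for $\Re\lambda=0$ or $k=0$. Together with uniqueness it gives the last claim.
\end{proof}

For $h=0$ we write $w=Rf=R(\lambda,k)f$ and $\zeta=Zf$. If $\Re\lambda>0$, then $R$ is the Fourier multiplier $(\lambda-i\Omega)^{-1}$.

\begin{corollary}\label{cor:large}
Uniformly for $4/3\le\alpha\le2$, the operator $\partial_xR$ is bounded from $\X^*$ to $H^{1/3}_\ul$, and $\|\partial_xR\|_{\X^*\to\X}\to0$ as $|\lambda|+k\to\infty$.
\end{corollary}

\begin{proof}
The two equations in \eqref{eq:free} give
$\|Rf\|_{H^{-3}_\ul}\lesssim\min\big(k^{-1},(1+k)|\lambda|^{-1}\big)\|f\|_{\X^*}$.
Interpolate with \eqref{eq:smooth}.
\end{proof}

\begin{lemma}\label{lem:flux}
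Let $\alpha>1$, $\omega\in\R$ and $\lambda=i\omega$, with $(\omega,k)\neq(0,0)$. Let $f$ and all its derivatives be $O(\la x\ra^{-1-\alpha})$. Let $B$ be the multiplier with symbol $b(\xi)=\xi$ or $b(\xi)=\xi\coth\pi\xi$. Then
\[
\Re\la Rf,Bf\ra=\frac12\sum_{\Omega(\xi)=\omega}\frac{b(\xi)|\hat f(\xi)|^2}{\Omega'(\xi)} .
\]
If $\hat f$ vanishes at all roots of $\Omega=\omega$, then $Rf,Zf\in H^\infty$.
\end{lemma}

\begin{proof}
We have $Bf\in\X^*$. Let $\beta\downarrow0$ in
\[
\Re\la R(\lambda+\beta,k)f,Bf\ra=\frac1{2\pi}\int\frac{\beta\,b|\hat f|^2}{\beta^2+(\Omega-\omega)^2}\,d\xi .
\]
The roots are simple and $\hat f\in C^1$. So if $\hat f$ vanishes at the roots, Fourier division produces a solution of \eqref{eq:free} in $H^\infty$. By uniqueness it equals $(Rf,Zf)$.
\end{proof}

\section{Spectral analysis}\label{sec:spec}

A \emph{mode} at $(\lambda,k)$, where $\Re\lambda\ge0$ and $k\ge0$, is a nonzero outgoing solution $(w,\zeta)\in H^1_\ul\times L^2_\ul$ of
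\begin{equation}\label{eq:mode}
\lambda w=Lw'+k\zeta,\qquad\zeta'=kw .
\end{equation}
By Lemma \ref{lem:free}, modes correspond to nonzero solutions $v=w'\in\X$ of $v=-\partial_xR(Qv)$. Iterating $w'=M^{-1}(Qw'+\lambda w-k\zeta)$ shows that all derivatives of a mode are bounded. If $\Re\lambda>0$, a mode lies in $H^\infty$. Setting $\psi=\zeta/k$, we see that $\Sigma_\alpha$ is the set of $k>0$ which carry a mode.

Pairing \eqref{eq:mode} with $Q'$ gives
\begin{equation}\label{eq:pair}
\lambda\la w,Q'\ra=-k^2\la w,Q\ra .
\end{equation}

\subsection{The zero transverse frequency}

\begin{lemma}\label{lem:zero}
Let $1<\alpha\le2$. There is no mode at $(\lambda,0)$ with $\lambda\ne0$.
\end{lemma}

\begin{proof}
Here $\zeta=0$ and $\lambda w=Lw'$. Pairing with $Q'$ and $\Lambda Q$ gives $\la w,Q'\ra=\la w,\Lambda Q\ra=0$.

Let $\Re\lambda>0$. In the identity $\lambda\la w,w'\ra=\la Lw',w'\ra$, the number $\la w,w'\ra$ is imaginary and the right side is real. So both vanish. Since $w'\perp Q$, we get $w'\in\C Q'$ and $\lambda w=0$.

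Let $\Re\lambda=0$ and $f=-Qw'$. For $b(\xi)=\xi$ the number $\la w,Bf\ra=i\int Q|w'|^2$ is imaginary. The equation $\Omega=\omega$ has a single root, which is nonzero. Hence $w\in H^\infty$ by Lemma \ref{lem:flux}. Pair the equation with $A\arctan(x/A)\,w$, apply Lemma \ref{lem:comm}, and let $A\to\infty$. Since $xQ'\le0$, the result is
\begin{equation}\label{eq:vir}
0=\la Lw,w\ra+\alpha\|D^{\alpha/2}w\|^2+\int|xQ'||w|^2 .
\end{equation}
From $w\perp\Lambda Q$ and $\int|xQ'|=\mu$ we obtain
\[
|\la w,Q\ra|^2=\alpha^{-2}|\la w,xQ'\ra|^2\le\alpha^{-2}\mu\int|xQ'||w|^2 .
\]
By \eqref{eq:moments} and \eqref{eq:Lor}, it follows that
\[
\la Lw,w\ra\ge-\frac1{\alpha(2\alpha-1)}\int|xQ'||w|^2 .
\]
As $\alpha(2\alpha-1)\ge1$, \eqref{eq:vir} forces $w=0$.
\end{proof}

\subsection{The case $\alpha=2$}
Spectral stability is known in this case \cite{APS,Miz}. We give a direct proof, which also excludes resonances in our sense.

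\begin{lemma}\label{lem:two}
We have $\Sigma_2=\emptyset$.
\end{lemma}

\begin{proof}
Here $\hat Q(\xi)=12\pi\xi/\sinh\pi\xi$. For $b(\xi)=\xi\coth\pi\xi>0$ we have
\[
\big(\eta b(\xi)-\xi b(\eta)\big)\hat Q(\xi-\eta)=-\frac{\xi-\eta}{12\pi}\hat Q(\xi)\hat Q(\eta).
\]
For Schwartz functions $w$ this says that
\[
B(Qw')-(QBw)'=-\frac1{12\pi}\big(\la w,Q'\ra Q+\la w,Q\ra Q'\big).
\]
With $f=-Qw'$ we deduce
\[
\Re\la w,Bf\ra=\frac1{12\pi}\Re\big(\la w,Q'\ra\overline{\la w,Q\ra}\big).
\]
By truncation this extends to all $w$ which are bounded with all derivatives. For a mode with $k>0$, \eqref{eq:pair} gives
\begin{equation}\label{eq:coth}
\Re\la w,Bf\ra=-\frac{\Re\lambda}{12\pi k^2}|\la w,Q'\ra|^2 .
\end{equation}
If $\Re\lambda>0$, the left side equals $\Re\lambda\,\la Bw,w\ra$. Hence $w=0$.

If $\Re\lambda=0$, then \eqref{eq:coth} and Lemma \ref{lem:flux} give $w,\zeta\in H^\infty$. Pair \eqref{eq:mode} with $\phi w$, where $\phi=\tanh(x/2)=-Q'/Q$. This yields
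\[
\la Hw,w\ra+\int\phi'|\zeta|^2=0,\qquad H=\partial_xL\phi-\phi L\partial_x .
\]
The operator $H$ is the sum of $-3\partial_x\phi'\partial_x$ and a bounded potential. It annihilates the positive function $Q$, because $\phi Q=-Q'$ and $LQ'=0$. Thus $H\ge0$. So $\zeta=0$, and then $w=0$.
\end{proof}

\subsection{Long transverse waves}
Put $\rho=|\lambda|+k$.

\begin{lemma}\label{lem:long}
Let $1/2<\alpha\le2$. For $\Re\lambda\ge0$, $k\ge0$ and small $\rho$ there is a function $d(\lambda,k)$ which vanishes exactly when there is a mode at $(\lambda,k)$. It is holomorphic in $\Re\lambda>0$, and
\begin{equation}\label{eq:d}
\frac{\|Q'\|^2}{\mu}d=\frac{2\alpha-1}{\alpha}\lambda^2+2k^2+\frac{(\alpha-1)^2\mu}{2\alpha^2}\lambda^3+\frac{(\alpha-1)\mu}{\alpha}\lambda k^2+o(\rho^3).
\end{equation}
The range of $\rho$ and the error term are uniform for $\alpha$ near $2$.
\end{lemma}

\begin{proof}
We look for $(v,d)\in\X\times\C$ such that
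\begin{equation}\label{eq:border}
v=w',\qquad(w,\zeta)=(R,Z)(dQ'-Qv),\qquad\la v,Q'\ra=\|Q'\|^2 .
\end{equation}
By \eqref{eq:free}, this is equivalent to
\begin{equation}\label{eq:B}
\mathcal B(v,d):=\big(v-M^{-1}(Qv-dQ'),\la v,Q'\ra\big)=\big(M^{-1}(\lambda w-k\zeta),\|Q'\|^2\big).
\end{equation}
The operator $\mathcal B$ is a compact perturbation of the identity on $\X\times\C$. It is injective because $\ker L=\C Q'$, and hence invertible. By Lemma \ref{lem:Q} it converges in norm as $\alpha\to2$. The map $(v,d)\mapsto M^{-1}(\lambda w-k\zeta)$ has norm $O(\rho)$.

For small $\rho$ there is therefore a unique solution, holomorphic in $\Re\lambda>0$, and $(v,d)=(Q',0)+O(\rho)$. If $d=0$ it is a mode. Conversely, a mode has $\la w',Q'\ra\ne0$ by injectivity of the perturbed system, so a multiple of it solves \eqref{eq:border} with $d=0$.

Since $MQ'=QQ'$, the pair $(w-Q,\zeta)$ is the outgoing solution of \eqref{eq:free} with
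\[
f=dQ'-Q(v-Q')-\lambda Q,\qquad h=kQ .
\]
By \eqref{eq:rad} and \eqref{eq:weight},
\begin{equation}\label{eq:first}
\|(w-Q,\zeta)\|_{L^2(I_a)}\lesssim\theta(a)^{1/2}\rho\qquad(a\in\R).
\end{equation}
Insert this in \eqref{eq:B} and use $\mathcal B(-\Lambda Q,0)=(M^{-1}Q,0)$. We find that, in $\X$,
\[
(w-Q)'=-\lambda\Lambda Q+O(\rho^2),\qquad\zeta'=kQ+O(\rho^2).
\]
Now integrate from a large $a$ and use \eqref{eq:first}. Letting first $\rho\to0$ and then $a\to\infty$, we obtain
\begin{equation}\label{eq:second}
w=Q+\lambda\int_x^\infty\Lambda Q+o(\rho),\qquad\zeta=-k\int_x^\infty Q+o(\rho).
\end{equation}
The errors are $o(\rho)$ on compact sets and $O(\rho)$ in $L^2_\ul$, hence $o(\rho)$ in $\X$.

Pair $Lv=\lambda w-k\zeta-dQ'$ with $Q'$ and with $\Lambda Q$:
\[
d\|Q'\|^2=-\lambda\la v,Q\ra+k^2\la w,Q\ra,\qquad-\la v,Q\ra=\lambda\la w,\Lambda Q\ra-k\la\zeta,\Lambda Q\ra .
\]
This gives the exact formula
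\[
d\|Q'\|^2=\lambda^2\la w,\Lambda Q\ra-\lambda k\la\zeta,\Lambda Q\ra+k^2\la w,Q\ra .
\]
For even real integrable $g_1,g_2$ we have $\la\int_x^\infty g_1,g_2\ra=\frac12\int g_1\int g_2$. Thus \eqref{eq:d} follows from \eqref{eq:second} and \eqref{eq:moments}. All estimates are uniform near $\alpha=2$ by Lemmas \ref{lem:Q} and \ref{lem:free}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
Put
\[
\omega_\alpha=\sqrt{\frac{2\alpha}{2\alpha-1}},\qquad\nu_\alpha=\frac{\alpha(1-\alpha)\mu}{2(2\alpha-1)^2}.
\]
For $\lambda=\pm i\omega_\alpha k+\nu k^2$ with $\nu$ bounded and $\Re\nu\ge0$, \eqref{eq:d} becomes
\begin{equation}\label{eq:root}
\frac{\|Q'\|^2}{\mu}d=\pm2i\omega_\alpha\frac{2\alpha-1}{\alpha}k^3\big(\nu-\nu_\alpha+o(1)\big).
\end{equation}
If $\alpha<1$, then $\nu_\alpha>0$. Rouch\'e's theorem on small discs around $\nu_\alpha$ proves (c).

Let $\alpha\ge4/3$, so that $\nu_\alpha<0$. By \eqref{eq:d}, a zero of $d$ with $k>0$ and small $\rho$ must satisfy $\lambda=\pm i\omega_\alpha k+O(k^2)$. This contradicts \eqref{eq:root}. So there is no mode with $k>0$ and small $\rho$, uniformly for $\alpha$ near $2$.

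Corollary \ref{cor:large} bounds $|\lambda|+k$ for all modes, uniformly in $\alpha$. Consider modes at $(\lambda_j,k_j)$ with $k_j>0$ and $\|w_j'\|_\X=1$, for exponents $\alpha_j$ which are either constant or tend to $2$. By the same corollary, $w_j'$ is precompact in $\X$. By Lemmas \ref{lem:Q} and \ref{lem:free}, a subsequence converges to a mode at some $(\lambda,k)$. If $k=0$, then $\lambda=0$ by Lemma \ref{lem:zero}, and this has just been excluded. Hence $k>0$. For constant $\alpha_j$ this proves (a). For $\alpha_j\to2$ it contradicts Lemma \ref{lem:two}, which proves (b).
\end{proof}

\subsection{The Birman--Schwinger operator}
At $k=0$ the symmetries produce a kernel, which we remove by a correction of finite rank. Put $\ell(v)=\la v,LQ''\ra/\|Q'\|^2$ and
\[
V_0v=Qv-\ell(v)Q+\frac{\la v,Q'\ra Q-\la v,Q\ra Q'}{\|Q'\|^2},\qquad V_kv=Qv\quad(k>0).
\]
By \eqref{eq:weight} and Lemma \ref{lem:Q},
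\begin{equation}\label{eq:V}
\|\varphi_A(\cdot-a)V_kv\|_{\X^*}\lesssim_A\theta(a)\|v\|_\X .
\end{equation}

\begin{proposition}\label{prop:BS}
Let $4/3<\alpha\le2$, and let $k\ge0$ with $k\notin\Sigma_\alpha$. Then $1+\partial_xR(\lambda,k)V_k$ is invertible on $\X$, and its inverse is uniformly bounded for $\Re\lambda>0$.
\end{proposition}

\begin{proof}
The operator $\partial_xRV_k$ is compact. If the claim fails, there are unit vectors $v_j$ and $\lambda_j$ with $v_j+\partial_xR(\lambda_j,k)V_kv_j\to0$. By Corollary \ref{cor:large} and Lemma \ref{lem:free}, a subsequence converges to a solution $v\ne0$ of
\[
v=w',\qquad w=-R(\lambda,k)V_kv,\qquad\Re\lambda\ge0 .
\]
For $k>0$ this is a mode, which is excluded.

For $k=0$ we have $\lambda w=Mv-V_0v$. Pairing with $Q'$ and $Q''$ gives
\[
(\lambda+1)\la v,Q\ra=(\lambda+1)\la v,Q'\ra=0 .
\]
Hence $v\perp Q,Q'$ and $\lambda w=Lv+\ell(v)Q$. If $\lambda=0$, then $v\in\C\Lambda Q+\C Q'$. If $\lambda\neq0$, then $w-\ell(v)Q/\lambda$ solves \eqref{eq:mode} and vanishes by Lemma \ref{lem:zero}, so $v\in\C Q'$. In both cases the orthogonality forces $v=0$.
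\end{proof}

\section{Existence of admissible solutions}\label{sec:exist}

From now on $4/3<\alpha\le2$.

\begin{definition}\label{def:adm}
A weakly continuous function $u:[0,\infty)\to L^2(\R\times\T;\R)$ is an \emph{admissible solution} if $\|u(t)\|\le\|u(0)\|$ for all $t$, and there is a function $z$ with $\partial_xz=\partial_yu$ such that the following hold.
\begin{enumerate}
\item[(i)] $\int_0^T\cD_{\varphi_1}(u)\,dt<\infty$ for all $T$.
\item[(ii)] $\partial_tu-\partial_xD^\alpha u+\partial_yz+\frac12\partial_x(u^2)=0$ in distributions.
\item[(iii)] For all $A,t>0$ and all Lipschitz functions $Y$, the weight $\varphi=\varphi_A(x-Y(s))$ satisfies
\end{enumerate}
\begin{equation}\label{eq:lmi}
\Big[\int\varphi u^2\Big]_{s=0}^{s=t}+\int_0^t\!\!\int\cE_\varphi(u)\,dyds+\int_0^t\!\!\int\Big((D^\alpha\varphi'+\dot Y\varphi')u^2+\varphi'z^2-\frac23\varphi'u^3\Big)\le0 .
\end{equation}
\end{definition}

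For regular solutions \eqref{eq:lmi} is an equality. This follows from Lemma \ref{lem:comm} and $2\int\varphi u\,\partial_yz=\int\varphi'z^2$.

\begin{proposition}\label{prop:exist}
Every real $u_0\in L^2(\R\times\T)$ is the initial value of an admissible solution. For $1.985<\alpha<2$, the solution of \cite[Theorem 1.1]{HST} is admissible.
\end{proposition}

\begin{proof}
Approximate $u_0$ by real data $u_0^N$ whose Fourier transforms have compact support in $\{\xi\ne0\}$. Add $-N^{-1}\Delta^2u$ to the right side of \eqref{eq:KP}. For small $t$ the linear semigroup maps $\partial_xL^1$ to $L^2$ with norm $O_N(t^{-1/2})$. A contraction argument and the mass identity give a global solution $u^N\in C([0,\infty);H^\infty)$ with
\[
\|u^N(t)\|^2+2N^{-1}\int_0^t\|\Delta u^N\|^2=\|u^N_0\|^2 .
\]
Duhamel's formula with source $-u^N\partial_yu^N$ shows that $z^N=\partial_x^{-1}\partial_yu^N$ also lies in $C([0,\infty);H^\infty)$. Hence \eqref{eq:lmi} holds for $u^N$ with right side
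\[
CN^{-1}\int_0^t\|u^N\|_{H^2}\|u^N\|_{H^1}\,ds=O(N^{-1/4}).
\]
By \eqref{eq:L4} with small $\beta$, the integrals $\int_0^T\cD_{\varphi_1}(u^N)dt$ are bounded uniformly in $N$.

Lemma \ref{lem:L4}, the equation and the Aubin--Lions lemma now give a subsequence with the following properties. First, $u^N\to u$ in $L^2_{\rm loc}$ of space-time, and $u^N(t)\rightharpoonup u(t)$ in $L^2$, locally uniformly in $t$. Second, $z^N\rightharpoonup z$ in $L^2_{\rm loc}$. Since $\varphi'$ vanishes at infinity, $\sqrt{\varphi'}(u^N-u)\to0$ in $L^2_TL^2$. By \eqref{eq:L4} this also holds in $L^2_TL^4$. So the cubic term and the terms without a sign in \eqref{eq:lmi} converge. The other terms are weakly lower semicontinuous. Thus $u$ is admissible.

The solutions of \cite{HST} are limits in $C([0,T];L^2)$ of solutions for which $u$, $\partial_x^{-1}\partial_yu$ and all their $x$-derivatives lie in $C([0,T];L^2)$; see \cite[Proposition 8.1]{HST}. These conserve mass and satisfy \eqref{eq:lmi} with equality. The same passage to the limit applies.
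\end{proof}

We neither claim nor use uniqueness of admissible solutions.

\section{Weighted estimates near the soliton}\label{sec:mod}

By scaling we assume $c_0=1$. The $y$-frequencies then range over $\kappa\Z$, where $\kappa$ is the original value of $c_0^{-(\alpha+2)/(2\alpha)}$. We normalize the measure in $y$ to have total mass one. Constants may depend on $\alpha$ and $\kappa$. Let $0<\varepsilon\ll1$, and let $u$ be admissible with $\delta=\|u(0)-Q\|\ll\varepsilon^2$.

\subsection{Modulation}
We write
\begin{equation}\label{eq:dec}
u(t,x+X(t),y)=Q_{c(t)}(x)+v(t,x,y),\qquad\la v,Q_c\ra=\la v,Q_c'\ra=0 .
\end{equation}
The two conditions are smooth in $(c,X)$. They are Lipschitz in $t$ by Definition \ref{def:adm}(ii), because the test functions do not depend on $y$. Their Jacobian is invertible when $\|v\|+|c-1|$ is small. So the implicit function theorem gives Lipschitz functions $c,X$ near $t=0$, with $\|v(0)\|+|c(0)-1|\lesssim\delta$. They can be continued as long as $\|v\|+|c-1|$ stays small.

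Let $[0,T]$ be an interval on which \eqref{eq:dec} holds and $|c-1|\le\varepsilon^2$. Orthogonality and $\|u(t)\|\le\|u(0)\|$ give
\begin{equation}\label{eq:mass}
\|v(t)\|^2\le\|v(0)\|^2+\|Q_{c(0)}\|^2-\|Q_{c(t)}\|^2\lesssim\delta^2+|c(t)-c(0)|\lesssim\varepsilon^2 .
\end{equation}
With $z$ translated in the same way and $L_c=D^\alpha+c-Q_c$, we have
\begin{equation}\label{eq:v}
\begin{gathered}
\partial_tv=\partial_xL_cv+(\dot X-c)\partial_xv-\partial_yz-\tfrac12\partial_x(v^2)+E,\\
E=(\dot X-c)Q_c'-\dot c\,\partial_cQ_c .
\end{gathered}
\end{equation}
Expand $v=\sum_{k\in\kappa\Z}v_k(t,x)e^{iky}$ and put
\[
n(t)^2=\sum_k\|v_k(t)\|_\X^2,\qquad\cN=\int_0^Tn(t)^2dt<\infty .
\]
Differentiating the orthogonality conditions yields
\begin{gather*}
\dot c\,\big(\la\partial_cQ_c,Q_c\ra-\la v,\partial_cQ_c\ra\big)=\tfrac12\la v^2,Q_c'\ra,\\
(\dot X-c)\big(\|Q_c'\|^2-\la v,Q_c''\ra\big)=\la v,L_cQ_c''\ra-\tfrac12\la v^2,Q_c''\ra-\dot c\,\la v,\partial_cQ_c'\ra .
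\end{gather*}
By Lemma \ref{lem:Q} and $n\lesssim\varepsilon$, we conclude that
\begin{equation}\label{eq:modest}
|\dot c|\lesssim n^2,\qquad|\dot X-c-\ell(v_0)|+|\la v_0,Q\ra|+|\la v_0,Q'\ra|\lesssim\varepsilon n .
\end{equation}
In particular $|\dot X-c|\lesssim n$ and $\dot X\ge1/2$.

\subsection{The weighted mass}

\begin{lemma}\label{lem:mono}
Let $0<\sigma\le1/2$, and fix $A$ such that $|D^\alpha\varphi_A'|\le\sigma\varphi_A'/2$. Let $Y$ be Lipschitz with $\dot Y\ge\sigma$. Put $a=Y-X$ and $\phi_t=\varphi_A(\cdot-a(t))$. If $\varepsilon\le\varepsilon(\sigma)$, then for $0\le t\le T$
\[
\int\phi_tv(t)^2+\int_0^t\cD_{\phi_s}(v)\,ds\lesssim_\sigma\int\phi_0v(0)^2+\int_0^t\theta(a(s))n(s)^2ds .
\]
\end{lemma}

\begin{proof}
Put $S=Q_c(x-X)$ and expand $(u-S)^2=u^2-2Su+S^2$. Use \eqref{eq:lmi} for the first term. For the second, test Definition \ref{def:adm}(ii) with $\varphi_A(x-Y)S$. The third is explicit. The last two relations are equalities. Hence the weighted identity which \eqref{eq:v} gives for regular solutions holds here as an inequality:
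\begin{multline*}
\Big[\int\phi v^2\Big]_0^t+\int_0^t\!\!\int\cE_\phi(v)\,dyds+\int_0^t\!\!\int\big((D^\alpha\phi'+\dot Y\phi')v^2+\phi'z^2\big)\\
\le\int_0^t\!\!\int\Big(\frac23\phi'v^3+(\phi'Q_c-\phi Q_c')v^2+2\phi vE\Big).
\end{multline*}
The integrals in time on the left are bounded below by $\frac\sigma2\int_0^t\cD_\phi(v)$. By \eqref{eq:L4} and \eqref{eq:mass}, the cubic term is $O_\sigma(\varepsilon)\int_0^t\cD_\phi(v)$ and is absorbed. Since $|E|\lesssim n\la x\ra^{-1-\alpha}$, \eqref{eq:weight} bounds the other terms by $C_\sigma\int_0^t\theta(a)n^2$.
\end{proof}

Take $\sigma=1/2$ and $a$ constant. By Lemma \ref{lem:L4},
\begin{equation}\label{eq:loc}
\sum_k\la k\ra^{1/2}\|v_k\|^2_{L^2_TH^{1/4}(I_a)}\lesssim\delta^2+\theta(a)\cN\qquad(a\in\R).
\end{equation}
It will be essential that $\theta(a)\le\la a_+\ra^{-13/12}$ decays faster than $1/a$.

\section{Conclusion of nonlinear stability}\label{sec:end}

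We keep the setting of Section \ref{sec:mod} and assume that no positive element of $\kappa\Z$ lies in $\Sigma_\alpha$.

\subsection{Local decay}

\begin{proposition}\label{prop:decay}
If $\varepsilon$ is small enough, then $\cN\lesssim\delta^2$. The constant is independent of $T$, $\varepsilon$ and $u$.
\end{proposition}

\begin{proof}
By \eqref{eq:loc}, there is $k_0$ such that
\[
\sum_{|k|>k_0}\|v_k\|^2_{L^2_T\X}\le\frac14(\delta^2+\cN).
\]
Only finitely many frequencies remain, and $v_{-k}=\bar v_k$. It therefore suffices to fix $k\ge0$ and to show that, for every $\beta>0$,
\begin{equation}\label{eq:goal}
\|v_k\|_{L^2_T\X}\le C_\beta\delta+\beta\cN^{1/2}\qquad\text{if }\varepsilon\le\varepsilon_\beta .
\end{equation}

\emph{1. Removing the potential.}
Let $\mathcal A$ be the multiplier $i\Omega(\xi)$, and define
\[
p(t)=-\int_0^te^{(t-s)\mathcal A}V_kv_k(s)\,ds,\qquad r=v_k-\partial_xp .
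\]
Extend $v_k$ by zero for $t>T$, and denote its Laplace transform by $\tilde v_k$. The Laplace transform of $p$ is $-R(\lambda,k)V_k\tilde v_k(\lambda)$. Apply Plancherel's theorem on the lines $\Re\lambda=\text{const}>0$, and let the constant tend to zero. By \eqref{eq:rad}, \eqref{eq:V} and Corollary \ref{cor:large},
\begin{equation}\label{eq:p}
\|p\|^2_{L^2_TL^2(I_a)}\lesssim\theta(a)\cN,\qquad\|\partial_xp\|^2_{L^2_TH^{1/3}(I_a)}\lesssim\cN .
\end{equation}
The Laplace transform of $r$ is $(1+\partial_xRV_k)\tilde v_k$. By Proposition \ref{prop:BS}, the inverse of this multiplier is bounded and holomorphic in $\Re\lambda>0$. By the Paley--Wiener theorem it defines a bounded causal operator on $L^2(0,\infty;\X)$. Causality gives
\begin{equation}\label{eq:causal}
\|v_k\|_{L^2_T\X}\lesssim\|r\|_{L^2_T\X}.
\end{equation}

Let $\mathcal Y$ be the space with norm $\|f\|_{\mathcal Y}^2=\sum_j\la j\ra^{-9/8}\|f\|^2_{H^{1/4}(I_j)}$. It embeds compactly into $\X$. From \eqref{eq:loc} and \eqref{eq:p} we obtain, for every Schwartz function $g$,
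\begin{align}
\|r\|_{L^2_T\mathcal Y}&\lesssim\delta+\cN^{1/2},\label{eq:rY}\\
\|\la r,g\ra\|_{L^2(0,T)}&\lesssim\sum_j\big(\delta+\theta(j)^{1/2}\cN^{1/2}\big)\|g\|_{H^1(I_j)} .\label{eq:rg}
\end{align}

\emph{2. The equation for $r$.}
Let $\mathcal S_0$ be the set of $g$ with $\hat g\in C_c^\infty(\R\setminus\{0\})$. For such $g$, the relation $\partial_xz_k=ikv_k$ turns $-ikz_k$ into $k^2\partial_x^{-1}v_k$. So \eqref{eq:v} gives
\begin{equation}\label{eq:req}
\frac d{dt}\la r,g\ra=-\la r,\mathcal Ag\ra+\la F(t),g\ra,\qquad r(0)=v_k(0),
\end{equation}
where
\[
F=\partial_x\Big((\dot X-1)v_k+(Q-Q_c)v_k-\tfrac12(v^2)_k\Big)+\mathbf 1_{k=0}\big(E+\partial_x(V_0v_0-Qv_0)\big).
\]
We have $|\dot X-1|\lesssim\varepsilon$ and $\int\la x\ra^{-2}v^2\lesssim\varepsilon n$. By \eqref{eq:modest}, the term $\ell(v_0)Q'$ cancels in the last bracket, and the rest of that bracket is $O(\varepsilon n\la x\ra^{-1-\alpha})$. Therefore
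\begin{equation}\label{eq:F}
|\la F(t),g\ra|\lesssim\varepsilon n(t)\sup_x\la x\ra^2(|g|+|g'|).
\end{equation}

\emph{3. Wave packets.}
Call $g\in\X^*$ \emph{negligible} if for every $\beta>0$ there are $C_\beta$ and $\varepsilon_\beta$, independent of $T$ and $u$, such that
\[
\|\la r,g\ra\|_{L^2(0,T)}\le C_\beta\delta+\beta\cN^{1/2}\qquad\text{if }\varepsilon\le\varepsilon_\beta .
\]
By \eqref{eq:rY}, the negligible functions form a closed subspace of $\X^*$.

Let $g\in\mathcal S_0$, $g_\tau=e^{-\tau\mathcal A}g$ and $\tau\ge1$. By \eqref{eq:req}, for $t\ge\tau$,
\[
\la r(t),g\ra=\la r(t-\tau),g_\tau\ra+\int_0^\tau\la F(t-s),g_s\ra\,ds .
\]
For $t<\tau$ the same formula holds with $\tau$ replaced by $t$, and its first term is then $O(\delta\|g\|)$.

On the support of $\hat g$ we have $1\le\Omega'\le C_g$. Non-stationary phase gives
\[
|g_\tau|+|g_\tau'|\lesssim_g(\tau+|x|)^{-2}\qquad\text{for }x\notin[\tau/2,2C_g\tau].
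\]
Also $\|g_\tau\|_{H^1}=\|g\|_{H^1}$. By the Cauchy--Schwarz inequality,
\[
\sum_j\theta(j)^{1/2}\|g_\tau\|_{H^1(I_j)}\lesssim_g\tau^{-13/24}\tau^{1/2}+\tau^{-1}\lesssim\tau^{-1/24}.
\]
Together with \eqref{eq:rg} and \eqref{eq:F} this yields
\[
\|\la r,g\ra\|_{L^2(0,T)}\le C_{g,\tau}\big(\delta+\varepsilon\cN^{1/2}\big)+C_g'\tau^{-1/24}\cN^{1/2}.
\]
Choose first $\tau$ large and then $\varepsilon$ small. It follows that $g$ is negligible.

The annihilator of $\mathcal S_0$ in $\X$ consists of the polynomials in $\X$, that is, of the constants. So every $g\in\X^*$ with $\int g=0$ is negligible. For $g\in C_c^\infty(I_0)$ write $g=(g-g(\cdot-a))+g(\cdot-a)$. The first summand is negligible. By \eqref{eq:rg}, the second contributes $O(\delta+\theta(a)^{1/2}\cN^{1/2})$, and $a$ may be taken large. Hence $g$ is negligible. We conclude that every element of $\X^*$ is negligible.

\emph{4. Compactness.}
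Since $\mathcal Y\subset\X$ is compact, for every $\beta>0$ there are finitely many $g_i\in\X^*$ such that
\[
\|f\|_\X\le\beta\|f\|_{\mathcal Y}+\sum_i|\la f,g_i\ra|\qquad\text{for all }f\in\mathcal Y .
\]
Apply this to $r(t)$. Then \eqref{eq:goal} follows from \eqref{eq:causal}, \eqref{eq:rY} and Step 3.
\end{proof}

\subsection{Orbital and asymptotic stability}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
We may assume $\gamma\le1$. Fix $\varepsilon$ so small that Proposition \ref{prop:decay} holds and that Lemma \ref{lem:mono} applies with $\sigma=\gamma/2$. By \eqref{eq:modest} and \eqref{eq:mass}, on $[0,T]$ we have
\[
|c(t)-c(0)|\lesssim\cN\lesssim\delta^2,\qquad\|v(t)\|\lesssim\delta .
\]
For $\delta_0\ll\varepsilon^2$ this improves the assumption $|c-1|\le\varepsilon^2$. By continuity, \eqref{eq:dec} and these bounds hold for all $t\ge0$, and $\int_0^\infty n^2\,dt\lesssim\delta^2$. Thus $c(t)$ has a limit $c_+$, and \eqref{eq:orb} holds. Since $|\dot X-c|\lesssim n\in L^2(0,\infty)$, we also have $X(t)/t\to c_+$.

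Apply Lemma \ref{lem:mono} with $Y(s)=b+\gamma s/2$. For all $t\ge0$ and $b\in\R$,
\begin{multline*}
\int_{x+X(t)\ge b+\gamma t/2}v(t)^2\lesssim\int\varphi_A(x+X(0)-b)\,v(0)^2\\
+\int_0^\infty\theta\big(b+\gamma s/2-X(s)\big)n(s)^2ds .
\end{multline*}
The right side does not depend on $t$. By dominated convergence it tends to zero as $b\to+\infty$. Taking $b=\gamma t/2$ and using $c(t)\to c_+$, we obtain \eqref{eq:asy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\alpha_0$ from Theorem \ref{thm:spec}(b). By Theorem \ref{thm:spec}(a) there is $k_*\ge1$ such that $\Sigma_\alpha\subset(0,k_*)$ for all $\alpha\in[4/3,2]$. Put $c_*=1/k_*$. If $c_0\le c_*$, then $c_0^{-(\alpha+2)/(2\alpha)}\ge k_*$. In both cases Theorem \ref{thm:crit} applies.
\end{proof}

\end{document}
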